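\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
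\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrCob}{\mathrm{GrCob}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Ar}{\mathrm{Ar}^{\mathrm{pl}}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ot}{\leftarrow}
\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Graph field theories for Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bianchi attached to every oriented Poincar\'e duality space $M$ a graph field theory: a coherent system of string operations on the mapping spaces $\mathrm{map}(X,M)$, indexed by an $\infty$-category $\mathrm{GrCob}$ of graph cobordisms. We prove that the positive part of such a theory, in which cobordisms create no new components, exists for every Gorenstein space. No orientation or compactness is needed, and the coefficients may lie in any presentably symmetric monoidal stable $\infty$-category. This covers classifying spaces of compact Lie groups, Borel constructions of closed manifolds, and the Gorenstein spaces of F\'elix--Halperin--Thomas over any field.

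The nondegenerate positive theories on a Gorenstein space form a contractible space. A theory on all of $\mathrm{GrCob}$ exists if and only if $M$ satisfies Poincar\'e duality, and then it too is unique. The proofs rest on two universal properties: positive graph cobordisms are freely generated by forests, and the existence of a counit is a property.

Finally, we show that graph field theories do not in general descend to cospans of spaces, and that in positive dimension they admit no cancelling $2$-cells.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{String operations and Poincar\'e duality}
\label{subsec:basic}
Starting with the product of Chas and Sullivan \cite{CS}, string topology has produced wrong-way maps between the homologies of the mapping spaces $M^X=\map(X,M)$. Bianchi \cite{Bi} organised the homotopy invariant ones by means of a symmetric monoidal $\infty$-category $\GrCob$. Its objects are spaces. A morphism from $Y$ to $X$ is represented by a cospan $Y\to W\ot X$ in which $W$ arises from $X$ by attaching finitely many cells of dimension $0$ and $1$. For an $E_\infty$-ring spectrum $R$ and an oriented $R$-Poincar\'e duality space $M$ of dimension $d\ge0$, \cite[Theorem A]{Bi} provides a symmetric monoidal $R$-linear functor
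\[
\GFT_M\colon(\GrCob_!\xi_d^R)^\op\to\Mod_R,\qquad X\mapsto M^X\otimes R.
\]
Here $\GrCob_!\xi_d^R$ is obtained by taking $R$-chains on morphism spaces, twisted by a system $\xi_d^R$ with fibres $R[d\cdot\chi(W,X)]$. Three kinds of cobordisms generate all others under composition:
\begin{enumerate}
\item those with $W=X$, which act by restriction along $Y\to X$;
\item a single $0$-cell, which acts by the product with the fundamental class;
\item a single $1$-cell, which acts by intersection with the diagonal of $M$.
\end{enumerate}
Only the second operation visibly needs a fundamental class. The third is known for many spaces that have none, such as classifying spaces \cite{CM,HL}, orbifolds \cite{LUX,BGNX} and Gorenstein spaces \cite{FT}. To our knowledge no theory as coherent as Bianchi's was available for these. We construct one, prove that it is unique, and determine when operation (2) can be added.

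\subsection{Positive graph cobordisms and classes}
We call a graph cobordism $Y\to W\ot X$ \emph{positive} if $\pi_0X\to\pi_0W$ is surjective, that is, if it is a composite of cobordisms of kinds (1) and (3). Positive cobordisms form a wide symmetric monoidal subcategory $\GrCob^+\subset\GrCob$.

Fix a presentably symmetric monoidal stable $\infty$-category $\cC$, for instance $\Mod_R$, and write $\cC^S=\Fun(S,\cC)$ for a space $S$. A \emph{class} on a map $f\colon Z\to S$ is a pair $(L,\mu)$ of an invertible object $L\in\cC^Z$ and a morphism $\mu\colon\one_S\to f_!L$. For every $E\in\cC^S$ it induces an umkehr map $\colim_SE\to\colim_Z(L\otimes f^*E)$. Spans $S\ot Z\to T$ with a class on the left leg are the morphisms $T\to S$ of a symmetric monoidal $\infty$-category $\cE$, which has a forgetful functor $\pi\colon\cE\to\Span(\cS)$; see Subsection \ref{subsec:E}.

\begin{defn}
\label{defn:theory}
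A \emph{graph field theory} on a space $M$ is a symmetric monoidal lift along $\pi$ of the functor
\[
\GrCob\to\Span(\cS),\qquad (Y\to W\ot X)\mapsto(M^X\ot M^W\to M^Y),
\]
which is \emph{normalised}: the map $\mu$ is invertible whenever $X\to W$ is an equivalence. A \emph{positive graph field theory} is such a lift over $\GrCob^+$.
\end{defn}
The twists $L$ are part of the data, so orientations play no role here.

Let $p\colon M\to*$ be the projection. Following Klein \cite{Kl}, the \emph{dualising object} $\omega\in\cC^M$ has fibres $\omega_x=p_*x_!\one$, where $x\colon*\to M$. It comes with a norm map $\Nm\colon p_!(\omega\otimes E)\to p_*E$ for $E\in\cC^M$. A class $(L,\mu)$ on the diagonal $\Delta\colon M\to M^2$ is the same as a map $L^{-1}\to\omega$, and we call it \emph{nondegenerate} if this map is an equivalence. A positive theory is \emph{nondegenerate} if the class that it assigns to $\emptyset\to*\ot*\sqcup*$ is.

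\begin{defn}
\label{defn:Gor}
A space $M$ is \emph{$\cC$-Poincar\'e} if $\omega$ is invertible and $\Nm$ is an equivalence for all $E$. It is \emph{$\cC$-Gorenstein} if $\omega$ is invertible and $\Nm$ is an equivalence for $E=x_!(F\otimes\one)$, whenever $x\in M$ and $F$ is a finite, possibly empty, product of spaces of paths in $M$ with fixed endpoints.
\end{defn}
Proposition \ref{prop:examples} shows that the following spaces are Gorenstein:
\begin{itemize}
\item for every $\cC$, all Poincar\'e spaces, and all Borel constructions $N_{hG}$ of a compact Lie group acting on a closed manifold, in particular $BG$;
\item over a field, the simply connected Gorenstein spaces of finite type of F\'elix--Halperin--Thomas \cite{FHT};
\item over $\Z$, $\Q$ or $\mathbb F_p$, every countable CW complex for which $\omega$ is invertible.
\end{itemize}

\subsection{Existence and uniqueness of graph field theories}
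Our main result is the following.
\begin{athm}
\label{thm:A}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category and let $M$ be any space.
\begin{enumerate}
\item If $M$ is $\cC$-Gorenstein, the space of nondegenerate positive graph field theories on $M$ is contractible.
\item The space of all graph field theories on $M$ is contractible if $M$ is $\cC$-Poincar\'e, and is empty otherwise.
\end{enumerate}
\end{athm}
A nondegenerate theory can only exist if $\omega$ is invertible. Thus for countable complexes with coefficients in $\Z$, $\Q$ or $\mathbb F_p$, the hypothesis in (1) is also necessary.

For $\cC=\Mod_R$, an \emph{orientation of dimension $d\in\Z$} is an equivalence $\omega\simeq p^*R[-d]$. An orientation brings Theorem \ref{thm:A} into the form of \cite[Theorem A]{Bi}.
\begin{acor}
\label{cor:A1}
Let $R$ be an $E_\infty$-ring spectrum and let $M$ be an oriented $\Mod_R$-Gorenstein space of dimension $d\in\Z$. There is a symmetric monoidal $R$-linear functor
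\[
\GFT^+_M\colon(\GrCob^+_!\xi_d^R)^\op\to\Mod_R,\qquad X\mapsto M^X\otimes R,
\]
natural in oriented equivalences of $M$. If $M$ is an oriented $R$-Poincar\'e duality space, it is the restriction of Bianchi's functor $\GFT_M$, and the latter is induced by the unique theory of Theorem \ref{thm:A}(2).
\end{acor}
\begin{acor}
\label{cor:A2}
In the situation of Corollary \ref{cor:A1}, the modules $LM\otimes R$ and $M\otimes R$ are the values at the circle and at the interval of a $\xi_d^R$-twisted open-closed field theory. It is defined on all surfaces in which every component has both incoming boundary and boundary that is not incoming.
\end{acor}
For a simply connected Gorenstein space over a field, operation (3) is that of F\'elix--Thomas up to a unit (Subsection \ref{subsec:recover}). Naito \cite{Na} asks whether their operations form a two-dimensional field theory, and studies the question over $\Q$. Corollary \ref{cor:A2} gives a positive answer in its twisted, positive-boundary form, over every field and at the chain level.

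\subsection{Two universal properties}
Let $\Gr\subset\GrCob$ and $\Gr^+\subset\GrCob^+$ be the full subcategories of finite sets. The construction in \cite{Bi} starts from the theorem of Barkan--Steinebrunner that $\Gr$ corepresents commutative Frobenius algebras. A Gorenstein space gives no counit, so we need a replacement. Let $\Tr^+$ be the simplicial subspace of the nerve $N\Gr^+$ consisting of those chains whose total composite is a forest. It is a commutative monoid under disjoint union. Let $u\colon\ul0\to\ul1$ and $c\colon\ul0\to\ul2$ be the cobordisms with $W=*$.
\begin{athm}
\label{thm:B}
Let $\cD$ be a symmetric monoidal $\infty$-category.
\begin{enumerate}
\item Restriction identifies $\Fun^\otimes(\Gr^+,\cD)^\simeq$ with the space of maps $\Tr^+\to N\cD$ of commutative monoids in simplicial spaces.
\item Restriction $\Fun^\otimes(\Gr,\cD)^\simeq\to\Fun^\otimes(\Gr^+,\cD)^\simeq$ is an inclusion of components. A functor $F$ lies in the image if and only if there is a morphism $\lambda\colon F(\ul1)\to\one$ with $(\lambda\otimes\Id)F(c)\simeq F(u)$; the extension then has counit $\lambda$.
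\end{enumerate}
\end{athm}
On a Gorenstein space the class of a forest is characterised by a universal property, whereas we have no such characterisation for a graph with cycles. Theorem \ref{thm:B}(1) shows that cycles require no further choices.

\subsection{Graph cobordisms versus cospans}
One would like to simplify the source of the theory in two ways: by forgetting how $W$ is built from $X$, and by allowing higher cells. By \cite[Theorem B]{Bi}, the functor $D_0\colon\GrCob\to\Cospan(\cS)$ forgets nothing when $X$ is aspherical. In general both simplifications are impossible.
\begin{athm}
\label{thm:C}
\leavevmode
\begin{enumerate}
\item Let $M=(S^3\times S^3)\#(S^3\times S^3)$, $X=S^3\sqcup S^3$ and $W=S^3\vee S^3$. There is a map $S^4\to\GrCob^+(W,X)$ whose composite with $D_0$ is nullhomotopic, but whose fundamental class acts by a nonzero operation $H_6(M^X;\Q)\to H_4(M^W;\Q)$. Hence $\GFT_M$ does not factor through a subcategory of $\Cospan(\cS)$.
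\item Let $R\neq0$ be connective, and let $M\neq\emptyset$ be $\Mod_R$-Gorenstein with $\omega_x\simeq R[-d]$ for all $x$, where $d>0$. There is no class on $M^{D^2}\to M^{S^1}$ whose composite with the class of the $1$-cell $*\to S^1$ is invertible. Hence the theory has no normalised extension that includes the $2$-cell $S^1\to D^2$.
\end{enumerate}
\end{athm}

\subsection{Related work}
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Graph field theories] The closest work is \cite{Bi}. We take from it the category $\GrCob$, the idea of recording umkehr maps in a lax undercategory, and the formal passage to enriched functors. Bianchi--Zhang \cite{BZ} give a universal property of $\GrCob$, which concerns Frobenius algebras and so presupposes a counit. Proposition \ref{prop:extend} is parallel to their extension theorem.
\item[Classifying spaces and stacks] Chataur--Menichi \cite{CM} construct a homological conformal field theory for $BG$, with $G$ finite or connected and with field coefficients. Hepworth--Lahtinen \cite{HL} construct a graph field theory for every compact Lie group, in homology with $\mathbb F_2$-coefficients. The operations of \cite{LUX,BGNX} are likewise defined in homology.
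\item[Duality] Gorenstein conditions in topology go back to \cite{FHT}, and were developed further in \cite{DGI}. Our Poincar\'e condition is twisted ambidexterity \cite{Cn} with invertible dualising object. F\'elix--Thomas \cite{FT} determine umkehr maps by a one-dimensional $\Ext$ group, and Lahtinen \cite{La} determines twisted umkehr maps by universal properties in homotopy categories. Our universal classes are a variant of these ideas.
\item[Generation in genus zero] That categories of graphs and surfaces are generated by their genus zero part is the theme of the modular envelope theorems of Costello \cite{Co} and Giansiracusa \cite{Gi}, and of the theorem of Barkan--Steinebrunner. Steinebrunner \cite{St} studies cobordism categories through spaces of factorisations, as we do in Section \ref{sec:trees}. Theorem \ref{thm:B}(2) is an analogue of the positive boundary theorem of \cite{GMTW}.
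\end{description}
\begin{rem}[What is not proved]
We do not know whether, for arbitrary $\cC$, invertibility of $\omega$ suffices in Theorem \ref{thm:A}(1). We construct no degenerate theories, such as one expects for manifolds with boundary. We compare the generating operations with those in the literature, but we do not compare the higher operations with those of \cite{Go,CM,HL}. Theorem \ref{thm:C}(2) does not exclude $2$-cells for $BG$, where $d\le0$.
\end{rem}

\section{Preliminaries}
We write $\cS$ for the $\infty$-category of spaces, $|-|$ for classifying spaces and realisations, and $\ul k=\{1,\dots,k\}$. Universes are enlarged when needed, as in \cite[Section 2]{Bi}.

\subsection{Simplicial spaces}
The nerve $N_n\cD=\Fun([n],\cD)^\simeq$ is a fully faithful functor from $\infty$-categories to simplicial spaces. Its left adjoint $\ac$ preserves finite products, so the adjunction passes to commutative monoids.
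\begin{lem}
\label{lem:semi}
Let $K\to K'$ be a map of simplicial spaces with $K_0\simeq K'_0$. Suppose that, for every $\cD$, it induces an equivalence on spaces of semisimplicial maps to $N\cD$. Then $\ac K\to\ac K'$ is an equivalence.
\end{lem}
\begin{proof}
For any simplicial space $K$, the space of simplicial maps $K\to N\cD$ is the space of those semisimplicial maps that send degenerate edges to equivalences. When $K$ is the nerve of a category this is the theorem of Harpaz \cite{Har}; see also \cite{Hau}. Both sides turn colimits in $K$ into limits, so the general case follows from $K=\Delta^n$. The condition on degenerate edges depends only on $K_0$.
\end{proof}

\subsection{Parametrised objects and the norm map}
For $f\colon Z\to S$, the functor $f^*\colon\cC^S\to\cC^Z$ has adjoints $f_!\dashv f^*\dashv f_*$. We freely use base change for both adjoints and the projection formula for $f_!$. Put $\omega=(\pr_1)_*\Delta_!\one\in\cC^M$, with counit $\epsilon\colon\pr_1^*\omega\to\Delta_!\one$. Base change gives $\omega_x\simeq p_*x_!\one$. The norm map is adjoint to
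\[
p^*p_!(\omega\otimes E)\simeq(\pr_2)_!\pr_1^*(\omega\otimes E)\xrightarrow{\ \epsilon\ }(\pr_2)_!(\Delta_!\one\otimes\pr_1^*E)\simeq E.
\]
For $E=x_!V$ with $V\in\cC$, it is the canonical map
\begin{equation}
\label{eq:norm}
p_*x_!\one\otimes V\to p_*(x_!\one\otimes V).
\end{equation}
This is an equivalence for $V=\one$, and whether it is one does not change if $V$ is tensored with an invertible object. If $M$ is compact, then $\Nm$ is always an equivalence, and for $\cC=\Mod_R$ the object $\omega$ is the dualising module of \cite[Subsection 2.9]{Bi}. If $q\colon M\to B$ has Poincar\'e fibres, the same construction over $B$ gives an invertible $\omega_q\in\cC^M$ and an equivalence $q_!(\omega_q\otimes-)\simeq q_*$ of lax $\cC$-linear functors.

For invertible $L\in\cC^M$, the projection formula gives
\begin{equation}
\label{eq:diag}
\map(\one,\Delta_!L)\simeq\map(\pr_1^*L^{-1},\Delta_!\one)\simeq\map(L^{-1},\omega).
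\end{equation}
This is the identification used to define nondegeneracy.

\subsection{Graph cobordisms}
A \emph{graph} is a space equivalent to a finite cell complex of dimension at most $1$. The subcategory $\Gr\subset\Cospan(\cS)$ has finite sets as objects, and cospans $B\to\Gamma\ot A$ with $\Gamma$ a graph as morphisms from $B$ to $A$. It contains $\Fin$, as the cospans with $A\simeq\Gamma$. We name five morphisms with $\Gamma=*$:
\[
u\colon\ul0\to\ul1,\quad m\colon\ul2\to\ul1,\quad c\colon\ul0\to\ul2,\quad\delta\colon\ul1\to\ul2,\quad t\colon\ul1\to\ul0.
\]
All but $t$ are positive. We use two known theorems about $\Gr$.

\begin{thm}[Barkan--Steinebrunner; see {\cite[Subsection 2.11]{Bi}}, with a proof in \cite{Bi2}]
\label{thm:BS}
The assignment $F\mapsto(F|_\Fin,F(t))$ identifies $\Fun^\otimes(\Gr,\cD)^\simeq$ with the space of commutative Frobenius algebras in $\cD$. These are pairs of a commutative algebra $x$ and a counit $x\to\one$ whose composite with the product exhibits $x$ as its own dual.
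\end{thm}
Theorem \ref{thm:BS} is needed only for Corollary \ref{cor:A1} and the statements relying on it.

For finite sets $A,B$, let $\sG(A,B)$ be the following ordinary category. An object is a finite combinatorial graph $G$ with a map from $A\sqcup B$ to its vertices; loops, multiple edges and all valences are allowed. A morphism collapses each component of a subforest to a vertex and then applies an isomorphism, compatibly with the maps from $A\sqcup B$. The next result is a form of the contractibility of Outer space \cite{CV,Hat}.
\begin{thm}[{\cite[Theorem 8.4]{Bi2}}]
\label{thm:CV}
Geometric realisation induces an equivalence $|\sG(A,B)|\simeq\Gr(B,A)$.
\end{thm}

We now recall the definition of $\GrCob$ from \cite[Subsection 3.1]{Bi}. The category $\Gr_\cS\subset\Cospan(\Fun([1],\cS))$ has as objects the maps $A\to X$ with $A$ a finite set. A morphism $(B\to Y)\to(A\to X)$ consists of a morphism $B\to\Gamma\ot A$ of $\Gr$ and a map $Y\to W:=\Gamma\sqcup_AX$ under $B$. The symmetric monoidal functors $\cG\colon\Gr_\cS\to\Gr$ and $D_0\colon\Gr_\cS\to\Cospan(\cS)$ remember $\Gamma$ and $W$ respectively. A morphism is \emph{idle} if $D_0$ inverts it, and $\GrCob$ is the localisation of $\Gr_\cS$ at the idle morphisms. We use two facts.
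\begin{enumerate}[label=(F\arabic*)]
\item The map $X\to W$ is an equivalence if and only if $A\to\Gamma$ is. Each $(A\to X)$ receives an idle morphism from $(\emptyset\to X)$ \cite[Remark 3.6]{Bi}.
\item The presheaf $y\mapsto\colim_{(A\to X)\in\Fin_{/X}}\Gr_\cS(y,(A\to X))$ inverts idle morphisms \cite[Proposition 7.4]{Bi}. By the calculus of fractions \cite[Theorem 7.2.8]{Ci}, it is therefore the presheaf of morphisms to $(\emptyset\to X)$ in the localisation.
\end{enumerate}
Let $\Gr_\cS^+=\cG^{-1}(\Gr^+)$. This is also the preimage of $\GrCob^+$, since the components of $W$ missing $X$ are the components of $\Gamma$ missing $A$.
\begin{lem}
\label{lem:loc}
$\GrCob^+$ is the localisation of $\Gr_\cS^+$ at the idle morphisms.
\end{lem}
\begin{proof}
Idle morphisms are positive, and composing with them on either side preserves and reflects positivity. The presheaf in (F2) thus splits into a positive and a non-positive summand, and each inverts idle morphisms. So the calculus of fractions applies to $\Gr_\cS^+$ as well, and gives the positive summand. By (F1) this accounts for all morphism spaces.
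\end{proof}

\subsection{Spans with classes}
\label{subsec:E}
For a presentably symmetric monoidal $\cV$, write $\PrL_\cV=\Mod_\cV(\PrL)$. Morphisms $\cV^T\to\cV^S$ in $\PrL_\cV$ correspond to kernels in $\cV^{S\times T}$. For $\cV=\cS$ this gives the usual symmetric monoidal embedding $\Span(\cS)\to\PrL$, which sends $S\xleftarrow{f}Z\xrightarrow{g}T$ to $f_!g^*\colon\cS^T\to\cS^S$.

Now let $\cV=\cS_{/\Pic(\cC)}$, regarded as presheaves on $\Pic(\cC)$ with Day convolution. The maps $*\ot\Pic(\cC)\to\cC$ extend to symmetric monoidal left adjoints $\cS\ot\cV\to\cC$. These induce base change functors $\PrL\ot\PrL_\cV\to\PrL_\cC$. Let $\cU$ be the symmetric monoidal $\infty$-category of pairs $(\cD,e)$ with $\cD\in\PrL_\cC$ and $e\in\cD$. A morphism $(\cD,e)\to(\cD',e')$ is a functor $F$ with a map $e'\to F(e)$. This is the lax undercategory of \cite[Subsection 4.2]{Bi}.

\begin{defn}
We let $\cE$ be the full symmetric monoidal subcategory of
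\[
\Span(\cS)\times_{\PrL}\PrL_\cV\times_{\PrL_\cC}\cU
\]
on the objects $(S,\cV^S,(\cC^S,\one_S))$. We let $\pi\colon\cE\to\Span(\cS)$ be the projection.
\end{defn}
A kernel in $\cV^{S\times T}$ is a map $Z\to S\times T\times\Pic(\cC)$. So a morphism $T\to S$ of $\cE$ is indeed a span $S\xleftarrow{f}Z\xrightarrow{g}T$ with a class $(L,\mu)$ on $f$. Its image in $\PrL_\cC$ is $f_!(L\otimes g^*-)$. Tensor products are external products of classes. Precomposing with a morphism having class $(L',\mu')$ on $f'\colon Z'\to T$ gives the class
\begin{equation}
\label{eq:comp}
\one_S\xrightarrow{\mu}f_!L\xrightarrow{\mu'}f_!(L\otimes g^*f'_!L')\simeq(Z\times_TZ'\to S)_!(L\otimes L').
\end{equation}
A morphism of $\cE$ is invertible if and only if its span and its map $\mu$ are. On an equivalence $f$, the classes with $\mu$ invertible form a contractible space. Hence $\pi$ is an equivalence on cores, and the fibre of $N_n\cE\to N_n\Span(\cS)$ is the product of the spaces of classes on the $n$ left legs.

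Call a span \emph{plain} if $f$ is an equivalence, and a morphism of $\cE$ \emph{plain} if moreover $\mu$ is invertible. By \eqref{eq:comp}, postcomposition with a plain morphism pulls classes back, and precomposition with one leaves them unchanged. The latter says that plain morphisms are $\pi$-cocartesian. Write $\Ar$ for the full subcategory of the arrow category on the plain arrows. Since plain spans have plain lifts, taking sources gives a symmetric monoidal equivalence
\begin{equation}
\label{eq:cocart}
\Ar(\cE)\xrightarrow{\ \simeq\ }\cE\times_{\Span(\cS)}\Ar(\Span(\cS)).
\end{equation}

\section{Positive graph cobordisms and forests}
\label{sec:trees}
Here we prove Theorem \ref{thm:B}(1), by showing that $\ac\Tr^+\simeq\Gr^+$. This claim is invariant under passing to opposites, so we list chains starting from their target. A \emph{chain of length $n$} thus consists of finite sets $A_0,\dots,A_n$ and graphs $\Gamma_{ij}$ for $i\le j$. These satisfy $\Gamma_{ii}=A_i$ and $\Gamma_{ik}\simeq\Gamma_{ij}\sqcup_{A_j}\Gamma_{jk}$, and $A_i$ meets every component of $\Gamma_{ij}$. The \emph{genus} of the chain is the first Betti number of $\Gamma_{0n}$.

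\subsection{The core of a chain}
Fix $g\ge1$ and consider a chain of genus $g$. By Mayer--Vietoris, each $H_1(\Gamma_{ij};\Q)$ is a subspace of $H_1(\Gamma_{0n};\Q)$. For the same reason, the subspaces of two intervals intersect in the subspace of their intersection, which is zero if they share at most a point. There is therefore a smallest interval $[i,j]$ carrying all of $H_1$. We call it the \emph{core}, and we say that the chain has \emph{type} $(i,n-j)$.

For $k\ge-1$, let $T_k^{a,b}$ be the space of chains of genus $g$, type $(a,b)$ and length $a+b+k+2$. The core of such a chain has $k+1$ interior vertices, and omitting them makes $T^{a,b}_\bullet$ an augmented semisimplicial space.
\begin{prop}
\label{prop:cuts}
The augmentation $|T_\bullet^{a,b}|\to T_{-1}^{a,b}$ is an equivalence.
\end{prop}
By the Segal condition, $T^{a,b}_\bullet$ is the base change of $T^{0,0}_\bullet$ along $T^{a,b}_{-1}\to T^{0,0}_{-1}$. So it suffices to treat $a=b=0$. We may also work over fixed endpoints $A_0=A$ and $A_n=B$, and we write $T_\bullet$ for the resulting fibre of $T_\bullet^{0,0}$.

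\subsection{Cuts in a graph}
Let $\sG\subset\sG(A,B)$ consist of the positive graphs of genus $g$. For $G\in\sG$, let $\hat G$ be its realisation with one leg attached for each element of $A\sqcup B$. We identify $A\sqcup B$ with the free ends of the legs, and give each edge and leg length $1$. Let $C\subset\hat G$ be the union of the open non-separating edges. A compact subpolyhedron carries all of $H_1(\hat G;\Q)$ if and only if it contains $C$.

\begin{defn}
A \emph{cut} is a subset $K\subset\hat G$, equal to the closure of its interior, such that:
\begin{itemize}
\item its frontier $\partial K$ is finite and lies in the interiors of edges and legs;
\item $A\subset K$, $B\cap K=\emptyset$, and every component of $K$ meets $A$;
\item the interior of $K$ meets $C$, but $K$ does not contain $C$.
\end{itemize}
We write $K<K'$ if $K$ lies in the interior of $K'$, and let $\Cut(G)$ be the resulting discrete poset.
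\end{defn}

\begin{lem}
\label{lem:poset}
The poset $\Cut(G)$ is weakly contractible.
\end{lem}
\begin{proof}
Write $U_r$ for the closed $r$-neighbourhood of $U\subset\hat G$. Since $G$ is positive and $C\neq\emptyset$, there is a shortest path from $A$ to the closure of $C$. Let $J$ be the union of this path and $A$. Then $J$ is disjoint from $C$ and $B$, and $J_r$ is a cut for all small $r>0$.

If $K$ is a cut, so is $(K\cup J)_r$ for all small $r>0$. Indeed, a point of $C\setminus K$ has positive distance from $K\cup J$, and the other conditions are clear. Given a finite subposet $Q\subset\Cut(G)$, choose a strictly increasing function $r\colon Q\to(0,\infty)$ with sufficiently small values, and choose $0<r_0<\min r$. Then $K\mapsto(K\cup J)_{r(K)}$ is a map of posets $Q\to\Cut(G)$, and
\[
K<(K\cup J)_{r(K)}>J_{r_0}.
\]
So the inclusion of $Q$ is nullhomotopic. As $\Cut(G)$ is nonempty, the lemma follows.
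\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cuts}]
A morphism $G\to G'$ of $\sG$ induces a map $\hat G\to\hat G'$ that is isometric on each leg and each uncollapsed edge. Taking preimages gives a map $\Cut(G')\to\Cut(G)$. Let $\sY_k$ be the category of tuples $(G,K_0<\dots<K_k)$, with the morphisms of $\sG$ under which the cuts correspond. Then $\colim_k|\sY_k|\simeq\colim_{G\in\sG^\op}|\Cut(G)|$. By Lemma \ref{lem:poset} and Theorem \ref{thm:CV},
\begin{equation}
\label{eq:Y}
\colim_k|\sY_k|\xrightarrow{\simeq}|\sG|\xrightarrow{\simeq}T_{-1}.
\end{equation}

An object of $\sY_k$ gives a chain with vertices $A,\partial K_0,\dots,\partial K_k,B$, whose graphs are the closed pieces of $\hat G$ between these sets. The chain is positive: a component of a piece that misses the initial frontier of that piece would be a component of some $K_i$, or of $\hat G$, missing $A$. It has type $(0,0)$ by the last condition on cuts. Morphisms induce homotopy equivalences on all pieces. We obtain a semisimplicial map $|\sY_\bullet|\to T_\bullet$, over $T_{-1}$.

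Next, a \emph{levelled graph} is an object $G\in\sG(A,B)$ with a function $h$ from its vertices to $\{0,\dots,k+1\}$. We require that $h=0$ on the image of $A$, that $h=k+1$ on the image of $B$, and that $h$ changes by at most $1$ along an edge. Morphisms are required to preserve $h$. Cutting at the midpoints of the edges between different levels produces a chain of length $k+2$ in $\Gr$.

Record the $k+1$ finite sets of edges between consecutive levels. This gives a functor from levelled graphs to the groupoid $(\Fin^\simeq)^{k+1}$, whose fibres are products of $k+2$ categories $\sG(-,-)$. By Theorem \ref{thm:CV} and the Segal condition, the classifying space of levelled graphs is therefore the space of all chains of length $k+2$ in $\Gr$ with endpoints $A$ and $B$. Let $\sL_k$ be the union of the components mapping to $T_k$. Merging adjacent levels makes $\sL_\bullet$ semisimplicial, and $|\sL_k|\simeq T_k$.

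For $(G,h)\in\sL_k$ and $0\le i\le k$, let $K_i$ consist of the $A$-legs, the full subgraph on the levels $\le i$, and the lower halves of the edges from level $i$ to level $i+1$. These are nested cuts, and they define a semisimplicial functor $\sL_\bullet\to\sY_\bullet$ through which the equivalence $|\sL_\bullet|\simeq T_\bullet$ factors. Consider
\[
\colim_k|\sL_k|\to\colim_k|\sY_k|\to|T_\bullet|\to T_{-1}.
\]
The first two maps compose to an equivalence, and so do the last two by \eqref{eq:Y}. By two-out-of-six, all three are equivalences.
\end{proof}

\subsection{Induction on the genus}
\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Let $N^{\le g}\subset N\Gr^+$ consist of the chains of genus at most $g$, so that $N^{\le0}=\Tr^+$. Call a map of semisimplicial spaces \emph{anodyne} if it induces an equivalence on spaces of maps to every nerve. Inner horn inclusions are anodyne, and anodyne maps are closed under colimits, cobase change and transfinite composition. By Lemma \ref{lem:semi} it suffices to show that $N^{\le g-1}\to N^{\le g}$ is anodyne for $g\ge1$.

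Let $F_\ell\subset N^{\le g}$ be the union of $F_{-1}=N^{\le g-1}$ and the chains of genus $g$ and type $(a,b)$ with $a+b\le\ell$. Omitting an interior vertex of the core preserves the type. Omitting any other vertex lowers either $a+b$ or the genus. So the $F_\ell$ are semisimplicial subspaces, and they exhaust $N^{\le g}$.

Fix $a,b$ with $a+b=\ell$. Let $\Delta(k)$ be the semisimplicial simplex on the ordered set $[a]\star[k]\star[b]$. Let $\Lambda(k)\subset\Delta(k)$ consist of the faces that do not contain all of $[a]\sqcup[b]$. For $k\ge0$ this inclusion is anodyne. To see this, fix $v\in[k]$ and add the missing faces in pairs $\tau$, $\tau\cup\{v\}$, in order of dimension; each step fills an inner horn.

A point of $T_k^{a,b}$ is a map of pairs $(\Delta(k),\Lambda(k))\to(F_\ell,F_{\ell-1})$. Let $I^{a,b}$ be the $\infty$-category of simplices $(k\ge0,\sigma\in T_k^{a,b})$. We claim that $F_\ell$ is the pushout of $F_{\ell-1}$ along the anodyne map
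\[
\coprod_{a+b=\ell}\colim_{I^{a,b}}\Lambda(k)\longrightarrow\coprod_{a+b=\ell}\colim_{I^{a,b}}\Delta(k).
\]
This can be checked in each degree $n$. There $\Delta(k)_n$ splits, naturally in $[k]$, as the disjoint union of $\Lambda(k)_n$ and the set of increasing injections $[j]\to[k]$, where $j=n-a-b-2$. Here $[-1]=\emptyset$, and the set is empty if $j<-1$. The colimit of these sets over $I^{a,b}$ is $T_j^{a,b}$ for $j\ge0$, by the Yoneda lemma. For $j=-1$ it is $|T_\bullet^{a,b}|$, which is $T_{-1}^{a,b}$ by Proposition \ref{prop:cuts}. These are exactly the $n$-simplices of type $(a,b)$, which proves the claim.

Thus $\ac\Tr^+\simeq\Gr^+$. Since $\ac$ preserves finite products, this is an equivalence of commutative monoids, and the theorem follows by adjunction.
\end{proof}

\section{Adjoining a counit}
To prove Theorem \ref{thm:B}(2) we resolve $\Gr$ by categories of graphs with marked points, each of which is a free extension of $\Gr^+$.

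\subsection{Free extensions}
\begin{lem}
\label{lem:free}
Let $\cA\to\cA'$ be an essentially surjective symmetric monoidal functor, let $x\in\cA$, and let $\tau\colon x\to\one$ be a morphism of $\cA'$. Suppose that postcomposition with the maps $\Id\otimes\tau^{\otimes k}$ induces equivalences
\[
\coprod_{k\ge0}\cA(b,a\otimes x^{\otimes k})_{h\Sigma_k}\xrightarrow{\simeq}\cA'(b,a)
\]
for all $a,b$. Then, for every symmetric monoidal $F\colon\cA\to\cD$, evaluation at $\tau$ identifies the space of extensions of $F$ to $\cA'$ with $\cD(Fx,\one)$. The dual statement holds for a morphism $\one\to x$.
\end{lem}
\begin{proof}
Let $y\colon\cA\to\cP(\cA)$ be the Yoneda embedding and let $S$ be the free commutative algebra on $y(x)$ for Day convolution. Let $\cA[\tau]\subset\Mod_S(\cP(\cA))$ be the full subcategory on the modules $S\otimes y(a)$. These generate under colimits and corepresent colimit-preserving functors, so $\Mod_S(\cP(\cA))\simeq\cP(\cA[\tau])$.

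Extensions of $F$ to $\cA[\tau]$ are therefore the same as colimit-preserving symmetric monoidal extensions of $F_!\colon\cP(\cA)\to\cP(\cD)$ to $S$-modules. By the universal property of module categories \cite[Section 4.8.5]{HA}, these are algebra maps $F_!S\to\one$, that is, morphisms $Fx\to\one$. In particular $\tau$ defines a functor $\cA[\tau]\to\cA'$. On morphism spaces it is the displayed map, so it is an equivalence. For the dual statement, pass to opposite categories.
\end{proof}

\subsection{Marked graphs}
For $k\ge0$, define a symmetric monoidal subcategory $\cA_k\subset\Cospan(\Fun([k]^\triangleright,\cS))$ as follows. Its objects are the diagrams $\emptyset\to\dots\to\emptyset\to A$ with $A$ a finite set. A morphism from $B$ to $A$ has as apex a diagram
\[
K_0\hookrightarrow\dots\hookrightarrow K_k\to\Gamma,
\]
where the $K_i$ are finite sets, $\Gamma$ is a graph, and $A\sqcup K_0\to\pi_0\Gamma$ is surjective. Composition glues the graphs and takes disjoint unions of the sets $K_i$. Let $\cA_k^+\subset\cA_k$ be the subcategory where already $A\to\pi_0\Gamma$ is surjective. Both $\cA_\bullet$ and $\cA_\bullet^+$ are simplicial objects in symmetric monoidal categories under $\Gr^+$, which includes via empty markings.

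\begin{lem}
\label{lem:resolve}
Forgetting the markings gives symmetric monoidal equivalences $\colim_k\cA_k\simeq\Gr$ and $\colim_k\cA_k^+\simeq\Gr^+$.
\end{lem}
\begin{proof}
Sifted colimits of symmetric monoidal categories are computed on underlying categories, so it suffices to show that $\colim_kN_n\cA_k\to N_n\Gr$ is an equivalence for each $n$. Its fibre is a product of $n$ classifying spaces, one for each step $B\to\Gamma\ot A$ of the chain. The relevant category consists of finite sets $K$ over $\Gamma$ with $A\sqcup K\to\pi_0\Gamma$ surjective, and injections over $\Gamma$. It has an object $K'$, and the natural maps $K\to K\sqcup K'\ot K'$ contract it. The same argument applies to $\cA^+_\bullet$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
In $\Gr$ we have $(t\otimes\Id)c\simeq u$, so the condition is necessary. Conversely, suppose that $\lambda$ exists, and put $x=F(\ul1)$. In $\Gr^+$ we have
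\[
(m\otimes\Id)(\Id\otimes c)\simeq\delta\simeq(\Id\otimes m)(c\otimes\Id).
\]
The second expression gives $(\lambda\otimes\Id)F(\delta)\simeq F(m)(F(u)\otimes\Id)\simeq\Id$. Since $\delta$ is symmetric, also $(\Id\otimes\lambda)F(\delta)\simeq\Id$. These are the triangle identities for $\lambda F(m)$ and $F(c)$. Thus $F(c)$ is the coevaluation of a duality, and
\begin{equation}
\label{eq:dual}
\cD(x,\one)\to\cD(\one,x),\qquad\lambda'\mapsto(\lambda'\otimes\Id)F(c),
\end{equation}
is an equivalence. In particular $\lambda$ is unique, so it is the counit of any extension.

Write $X(\cA')$ for the space of symmetric monoidal extensions of $F$ to $\cA'$. Directly from the definitions,
\begin{align*}
\cA_0(B,A)&\simeq\coprod_{n\ge0}\Gr^+(B,A\sqcup\ul n)_{h\Sigma_n},\\
\cA_k(B,A)&\simeq\coprod_{n\ge0}\cA_{k-1}(B\sqcup\ul n,A)_{h\Sigma_n}\qquad(k\ge1),
\end{align*}
where $\cA_{k-1}\subset\cA_k$ is given by $K_{k-1}=K_k$. By Lemma \ref{lem:free}, $\cA_k$ is obtained from $\Gr^+$ by freely adjoining $\tau\colon\ul1\to\ul0$ and $j_1,\dots,j_k\colon\ul0\to\ul1$. Here $\tau$ is $t$ with one marked point, lying in $K_0$, and $j_i$ is $u$ with one marked point, lying in $K_i\setminus K_{i-1}$.

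In the same way, $\cA_k^+$ is obtained by freely adjoining $j_0,\dots,j_k\colon\ul0\to\ul1$, where the marked point of $j_0$ lies in $K_0$. The inclusion $\cA_k^+\to\cA_k$ sends $j_0$ to $(\tau\otimes\Id)c$ and fixes the other $j_i$. Hence $X(\cA_k)\to X(\cA_k^+)$ is the product of \eqref{eq:dual} with the identity of $\cD(\one,x)^k$, and is an equivalence. Lemma \ref{lem:resolve} now gives
\[
X(\Gr)\simeq\lim_kX(\cA_k)\simeq\lim_kX(\cA_k^+)\simeq X(\Gr^+)\simeq*.
\]
So the fibre of the restriction map over $F$ is contractible if $\lambda$ exists, and empty otherwise.
\end{proof}

\section{Parametrised objects over a Gorenstein space}
\subsection{Universal classes}
\begin{defn}
A class $(L,\mu)$ on $f\colon Z\to S$ is \emph{universal} if, for every invertible $K\in\cC^Z$, composition with $\mu$ gives an equivalence $\map(L,K)\to\map(\one_S,f_!K)$.
\end{defn}
A universal class is a corepresenting object for the functor $K\mapsto\map(\one_S,f_!K)$ on the full subcategory of $\cC^Z$ spanned by the invertible objects. The space of universal classes on $f$ is therefore empty or contractible. If $f$ is an equivalence, universality means that $\mu$ is invertible.

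For the rest of this subsection let $M$ be Gorenstein. The identity of $\omega$ corresponds under \eqref{eq:diag} to a class $(\omega^{-1},\mu_\Delta)$ on $\Delta$, which we call the \emph{edge class}. By \eqref{eq:diag} it is universal, and a class on $\Delta$ is universal if and only if it is nondegenerate. Swapping the two factors of $M^2$ preserves universality, so it carries the edge class to an equivalent class.

Let $\Phi$ be a finite combinatorial forest with vertex set $A$. The map $f_\Phi\colon M^{\pi_0\Phi}\to M^A$ is the fibre product over $M^A$ of one pullback of $\Delta$ for each edge. Pulling back the edge classes and tensoring them gives a class $(L_\Phi,\mu_\Phi)$ on $f_\Phi$. Up to equivalence it does not depend on how the edges are oriented.

\begin{prop}
\label{prop:forest}
The class $(L_\Phi,\mu_\Phi)$ is universal.
\end{prop}
\begin{proof}
We use induction on the number of edges; if there are none, $f_\Phi$ and $\mu_\Phi$ are identities. Let $a'$ be a leaf, joined to a vertex $a$, and orient this edge from $a$ to $a'$. Let $\Phi'$ be the forest on $A'=A\setminus\{a'\}$ obtained by deleting it. Let $\rho\colon M^A\to M^{A'}$ be the projection, and let $s\colon M^{A'}\to M^A$ be its section that repeats the coordinate $a$. Then $f_\Phi=sf_{\Phi'}$ and $L_\Phi=L_{\Phi'}\otimes\omega_a^{-1}$, where $\omega_a$ denotes the pullback of $\omega$ along the coordinate $a$.

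Let $K$ be invertible on $M^{\pi_0\Phi}$ and put $H=(f_{\Phi'})_!K$. The edge class gives a map
\begin{equation}
\label{eq:leaf}
H\to\rho_*s_!(\omega_a^{-1}\otimes H).
\end{equation}
At a point $x\in M^{A'}$, this is the map \eqref{eq:norm} for the point $x_a\in M$ and for $V=\omega_{x_a}^{-1}\otimes H_x$.

The fibre $F$ of $f_{\Phi'}$ over $x$ is a finite product of path spaces. The map $f_{\Phi'}$ has a retraction, so $F\to M^{\pi_0\Phi}$ is homotopic to a constant map, and $K|_F$ is constant. Thus $H_x=\colim_FK$ is the tensor product of $F\otimes\one$ with an invertible object. As $M$ is Gorenstein, \eqref{eq:leaf} is an equivalence. Using the inductive hypothesis we obtain
\[
\map(L_\Phi,K\otimes\omega_a^{-1})\simeq\map(L_{\Phi'},K)\simeq\map(\one,H)\simeq\map\bigl(\one,(f_\Phi)_!(K\otimes\omega_a^{-1})\bigr),
\]
and the composite is induced by $\mu_\Phi$.
\end{proof}

A morphism of $\Gr^+$ of genus zero is a cospan of finite sets $B\to Z\ot A$ with $A\to Z$ surjective.
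\begin{cor}
\label{cor:closed}
For each positive morphism of genus zero, the map $M^Z\to M^A$ has a universal class. These classes are closed under tensor products, and under those compositions in which the composite graph again has genus zero.
\end{cor}
\begin{proof}
Choose a forest $\Phi$ on $A$ whose components are the fibres of $A\to Z$. By Proposition \ref{prop:forest}, $\mu_\Phi$ is the universal class. Tensor products correspond to disjoint unions of forests.

Now precompose with $B'\to Z'\ot B$, and choose a forest $\Phi'$ on $B$ in the same way. Lift $B\to Z$ to a map $B\to A$, and use it to attach the edges of $\Phi'$ to $A$. The resulting graph $\Phi''\supset\Phi$ models the homotopy pushout $Z\sqcup_BZ'$, so it is a forest by hypothesis. The map $M^Z\to M^B$ factors through $M^A$. By the projection formula, the composite class \eqref{eq:comp} is then the tensor product of $\mu_\Phi$ and the pullback of $\mu_{\Phi'}$ to $M^A$. This is $\mu_{\Phi''}$, which is universal.
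\end{proof}

\subsection{Examples of Gorenstein spaces}
\begin{prop}
\label{prop:examples}
A space $M$ is $\cC$-Gorenstein in each of the following cases.
\begin{enumerate}
\item There is a map $q\colon M\to B$ such that its fibres and the loop spaces of $B$ are $\cC$-Poincar\'e.
\item $\cC=\Mod_k$ for a field $k$, the space $M$ is simply connected of finite $k$-type, and $\Ext_{C^*(M;k)}(k,C^*(M;k))$ is one-dimensional.
\item $\cC=\Mod_R$ for a countable principal ideal domain $R$, the space $M$ is a countable CW complex, and $\omega$ is invertible.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $x\in M$ and $b=qx\colon*\to B$. Both $q$ and $b$ have Poincar\'e fibres. Writing $p_B\colon B\to*$, we get equivalences of lax $\cC$-linear functors of $V$:
\[
p_*x_!V\simeq(p_B)_*b_!(\omega_{q,x}\otimes V)\simeq(p_B)_*b_*(\omega_b^{-1}\otimes\omega_{q,x}\otimes V)\simeq\omega_b^{-1}\otimes\omega_{q,x}\otimes V,
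\]
where $\omega_b$ is the relative dualising object of the map $b$. So $\omega$ is invertible and \eqref{eq:norm} is an equivalence for all $V$.

(2) By \cite[Section 2]{FHT}, the given $\Ext$ group is isomorphic, up to regrading, to $\Ext_{C_*(\Omega M;k)}(k,C_*(\Omega M;k))=\pi_*\omega_x$. So $\omega$ is invertible. For $F$ a finite product of path spaces, $V=F\otimes k$ splits as $\bigoplus_{i\ge0}V_i[i]$ with each $V_i$ finite dimensional. The fibres of $x_!k$ are connective, so $x_!k\otimes V\simeq\prod_ix_!k\otimes V_i[i]$. Similarly $\omega_x\otimes V\simeq\prod_i\omega_x\otimes V_i[i]$. Since $p_*$ preserves products, \eqref{eq:norm} is an equivalence.

(3) We show that \eqref{eq:norm} is an equivalence for every connective $V$. Write $M$ as an increasing union of finite complexes $M_n$, and let $Q_n$ be the cofibre of $\omega_x\to\lim_{M_n}x_!R$. Finite limits commute with tensor products, so the cofibre of \eqref{eq:norm} is $\lim_n(Q_n\otimes V)$.

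Each $Q_n$ is bounded below and has countable homotopy groups, since the same holds for $\omega_x$ and for the fibres of $x_!R$. As $\lim_nQ_n=0$, both $\lim$ and $\lim^1$ of each tower $\pi_iQ_n$ vanish. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gra}, so these towers are pro-zero.

By the K\"unneth theorem, $\pi_i(Q_n\otimes V)$ is naturally an extension of
\[
\bigoplus_{j<i}\mathrm{Tor}^R_1(\pi_jQ_n,\pi_{i-j-1}V)\quad\text{by}\quad\bigoplus_{j\le i}\pi_jQ_n\otimes_R\pi_{i-j}V.
\]
For fixed $n$ only finitely many summands are nonzero, so both towers are pro-zero. Hence so is $\pi_i(Q_n\otimes V)$, and $\lim_n(Q_n\otimes V)=0$.
\end{proof}
Case (1) includes $N_{hG}\to BG$, where the dimension is $\dim N-\dim G$. In case (2) the space $M$ is orientable, because it is simply connected.

\section{The graph field theory of a Gorenstein space}
\subsection{From finite sets to spaces}
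Let $\iota\colon\Gr\to\Gr_\cS$ be the symmetric monoidal functor $A\mapsto(A=A)$. Call a lift of $M^{(-)}\colon\Gr\to\Span(\cS)$ to $\cE$ \emph{normalised} if it sends $\Fin$ to plain morphisms, and similarly for $\Gr^+$. All lifts are symmetric monoidal.
\begin{prop}
\label{prop:extend}
For any space $M$, restriction along $\iota$ identifies graph field theories on $M$ with normalised lifts over $\Gr$. It also identifies positive graph field theories with normalised lifts over $\Gr^+$.
\end{prop}
\begin{proof}
We treat the positive case; the other is identical. By the description of morphisms in $\Gr_\cS$, the functor $\cG$ induces equivalences $\Gr^+_\cS(\iota B,z)\simeq\Gr^+(B,\cG z)$. So $\iota\dashv\cG$ is a symmetric monoidal adjunction with invertible unit. The counit $\kappa$ at $(A\to X)$ has underlying cospan $A\to X=X$, which $M^{(-)}$ sends to a plain span.

Let $F$ be a lift over $\Gr^+$. By \eqref{eq:cocart}, the pair $(F\cG,M^\kappa)$ determines a functor $\Gr_\cS^+\to\Ar(\cE)$. Its target $\Theta$ is a lift over $\Gr_\cS^+$. This lift sends $\kappa$ to plain morphisms, and it restricts to $F$ because $\kappa\iota$ is invertible. Conversely, a lift $\Theta$ sending $\kappa$ to plain morphisms defines a functor $\Theta(\kappa)\colon\Gr^+_\cS\to\Ar(\cE)$ with source $\Theta\iota\cG$. By \eqref{eq:cocart}, it is therefore recovered from $\Theta\iota$. So restriction identifies such lifts with lifts over $\Gr^+$.

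By naturality of $\kappa$, the class that $\Theta$ assigns to a morphism with graph $\Gamma$ is the pullback of the class of $F(\Gamma)$ along $M^X\to M^A$. If $F$ is normalised, (F1) shows that $\Theta$ gives an invertible class whenever $X\to W$ is an equivalence. In particular $\Theta$ inverts idle morphisms, and it descends to $\GrCob^+$ by Lemma \ref{lem:loc}. The result is normalised, because by (F2) every morphism there is a morphism of $\Gr_\cS^+$ followed by the inverse of an idle one. Conversely, a positive graph field theory sends $\kappa$ and $\Fin$ to plain morphisms by definition.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Let $\cN\subset\Tr^+\times_{N\Span(\cS)}N\cE$ consist of the chains in which every step carries a universal class. By Corollary \ref{cor:closed}, $\cN$ is a simplicial subspace and a submonoid. The fibres of $\cN_n\to\Tr_n^+$ are products of spaces of universal classes. These are nonempty, hence contractible. So $\cN\to\Tr^+$ is an equivalence of commutative monoids in simplicial spaces, and its space of sections is contractible. By Theorem \ref{thm:B}(1), this is the space of those lifts over $\Gr^+$ that assign universal classes to all morphisms of genus zero.

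Such a lift is normalised and nondegenerate. Conversely, let $F$ be normalised and nondegenerate. Since $c\simeq\delta u$, the class of $F(\delta)$ equals that of $F(c)$, and so is universal. Every positive morphism of genus zero is a composite of a map of finite sets and morphisms $\Id\sqcup\delta$, up to bijections, and all partial composites have genus zero. By Corollary \ref{cor:closed}, $F$ assigns a universal class to it. Proposition \ref{prop:extend} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Apply Theorem \ref{thm:B}(2) to both $\cE$ and $\Span(\cS)$. Together with Proposition \ref{prop:extend}, it shows that graph field theories form a union of components of the positive ones. Let $F$ be a normalised lift over $\Gr^+$, and let $(L,\mu)$ be the class of $F(c)$. A morphism $\lambda$ of $\cE$ over the span of $t$ is a class $(K,\nu)$ on $p$. By \eqref{eq:comp}, the class of $(\lambda\otimes\Id)F(c)$ is
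\begin{equation}
\label{eq:tri}
\one_M\xrightarrow{\ \nu\ }p^*p_!K\simeq(\pr_2)_!\pr_1^*K\xrightarrow{\ \mu\ }(\pr_2)_!(\pr_1^*K\otimes\Delta_!L)\simeq K\otimes L.
\end{equation}
Thus $F$ extends to $\Gr$ if and only if \eqref{eq:tri} is invertible for some $(K,\nu)$.

Suppose that $M$ is Poincar\'e. Then it is Gorenstein, and we take for $F$ the lift from part (1), so that $(L,\mu)$ is the edge class. Let $K=\omega$, and let $\nu\colon\one\to p_!\omega$ correspond under $\Nm$ to the unit $\one\to p_*\one$. By the definition of $\Nm$, the map \eqref{eq:tri} is the identity. So $F$ extends.

Conversely, let $M$ be any space and suppose that $F$ extends. Then \eqref{eq:tri} is invertible. So is its analogue with the factors of $M^2$ exchanged, because $c$ is symmetric. Identify $K$ with $L^{-1}$, so that $\mu$ corresponds to a map $e\colon K\to\omega$, and put $G=p_!(K\otimes-)$. The class $\nu$ defines $\eta\colon\Id\to Gp^*$. The composite $\Nm\circ p_!(e\otimes-)\colon G\to p_*$ is adjoint to a map $\varepsilon\colon p^*G\to\Id$.

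The triangle composite $p^*\to p^*Gp^*\to p^*$ is given by tensoring with \eqref{eq:tri}. The triangle composite $G\to Gp^*G\to G$ is obtained by tensoring with the exchanged version and applying $G$. Both are invertible, so $\varepsilon$ is the counit of an adjunction $p^*\dashv G$. This means that $\Nm\circ p_!(e\otimes-)$ is an equivalence. Its value at $x_!\one$ is $e_x$. Therefore $e$ is an equivalence, $\omega$ is invertible, and $\Nm$ is an equivalence. Hence $M$ is Poincar\'e and $F$ is nondegenerate, and uniqueness follows from part (1).
\end{proof}

\subsection{Orientations and the functor \texorpdfstring{$\GFT_M^+$}{GFT+}}
Let $\cC=\Mod_R$. For any space $M$, let $\Phi_R(M)\colon\Gr\to\PrL_\cC$ be the functor with $A\mapsto\cC^{M^A}$ that acts on morphisms by $f_!g^*$. Its Frobenius algebra is $(\cC^M,p_!)$. For $d\in\Z$, let $\ell\xi_{-d}^R\colon\Gr\to\PrL_\cC$ be the functor with $A\mapsto\cC$ that acts by tensoring with $\xi^R_{-d}$. Its Frobenius algebra is $(\cC,[-d])$. Both are defined in \cite[Subsection 4.3]{Bi}.

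The construction of $\GFT_M$ in \cite[Section 5]{Bi} has two inputs:
\begin{enumerate}[label=(\alph*)]
\item a symmetric monoidal functor $\hat\Psi\colon\Gr\to\cU$, given on $\Fin$ by the commutative algebra $(\cC^M,\one)$;
\item a symmetric monoidal equivalence between the underlying functor $\Psi\colon\Gr\to\PrL_\cC$ and $\Phi_R(M)\otimes\ell\xi_{-d}^R$, which is the canonical one on $\Fin$.
\end{enumerate}
The rest of the construction is formal. First, (b) is used to concatenate $\hat\Psi\cG$ with the functors $\colim_{M^X}\colon\cC^{M^A}\to\cC$, which are defined on $\Gr_\cS$ for any $M$. Second, the result inverts idle morphisms, by the conditions on $\Fin$ \cite[Lemma 5.2]{Bi}. Third, the localised functor is converted by an adjunction into an $R$-linear one \cite[Subsections 5.2 and 5.3]{Bi}. None of these steps uses duality for $M$, the sign of $d$, or the presence of non-positive morphisms. By Lemma \ref{lem:loc}, data (a) and (b) over $\Gr^+$ therefore yield a functor $(\GrCob^+_!\xi^R_d)^\op\to\Mod_R$ with $X\mapsto M^X\otimes R$.

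\begin{proof}[Proof of Corollary \ref{cor:A1}]
Compose the lift $\Gr^+\to\cE$ from Theorem \ref{thm:A}(1) with $\cE\to\cU$. This gives (a), since normalised lifts over $\Fin$ are unique. The underlying functor $\Psi$ sends $c$ to the functor $\cC\to\cC^{M^2}$ that picks out $\Delta_!\omega^{-1}$. Hence $\lambda=p_!(\omega\otimes-)$ satisfies $(\lambda\otimes\Id)\Psi(c)\simeq p^*=\Psi(u)$.

By Theorem \ref{thm:B}(2), $\Psi$ extends uniquely to $\Gr$, with Frobenius algebra $(\cC^M,\lambda)$. Note that this extension exists in $\PrL_\cC$ even when there is none in $\cU$. The orientation identifies $\lambda$ with $p_![-d]$. So Theorem \ref{thm:BS} identifies the extension with $\Phi_R(M)\otimes\ell\xi_{-d}^R$, which gives (b). Every step is natural in the oriented space $M$.

If $M$ is an $R$-Poincar\'e duality space, the lift extends to $\Gr$. The proof of Theorem \ref{thm:A}(2) shows that its counit in $\cU$ is $(p_!(\omega\otimes-),\nu)$. The norm identifies this with $p_*$, equipped with the unit $\one\to p_*p^*\one$. That is the Frobenius algebra defining Bianchi's functor $\hat\Psi$ in \cite[Subsection 4.2]{Bi}, so the two functors agree by Theorem \ref{thm:BS}. In both constructions, (b) comes from the equivalence $p_*\simeq p_![-d]$.
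\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A2}]
A surface as in the statement is obtained from its incoming boundary, up to homotopy, by attaching $1$-cells. By \cite[Theorem B]{Bi}, the full subcategory of $\GrCob$ on aspherical spaces is the subcategory of $\Cospan(\cS)$ given by the cospans between them of relative dimension at most $1$. Taking underlying cospans therefore defines a symmetric monoidal functor from these surfaces to $(\GrCob^+)^\op$. Compose its linearisation with $\GFT_M^+$.
\end{proof}

\subsection{Recovering the basic string operations}
\label{subsec:recover}
Operation (1) is restriction, by normalisation. Operation (3) is the umkehr map of the edge class, pulled back along $M^X\to M^2$. For an oriented closed manifold it is the Chas--Sullivan operation, by Corollary \ref{cor:A1} and \cite[Theorem A(ii)]{Bi}.

For $M=BG$, the diagonal is equivalent to a bundle of closed manifolds with fibre $G$. By fibrewise Atiyah duality, the Pontryagin--Thom collapse $\one\to\Delta_!S^{-\tau}$ is the unit of an adjunction $\Delta^*\dashv\Delta_!(S^{-\tau}\otimes-)$, where $\tau$ is the vertical tangent bundle; compare \cite[Theorem 1.1]{La}. So the collapse is a universal class, and hence it is the edge class.

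Finally, let $M$ be as in Proposition \ref{prop:examples}(2). The edge class $k\to\Delta_!k[d]$ is nonzero. Its fibrewise dual $\Delta_*k[-d]\to k$ is nonzero too, since the fibres are of finite type. Taking global sections gives an element of $\Ext^d_{C^*(M^2)}(C^*(M),C^*(M^2))$. By the Eilenberg--Moore theorem, $\Delta_*k$ is induced from the $C^*(M^2)$-module $C^*(M)$, so this element is again nonzero. F\'elix--Thomas \cite{FT} show that the group is one-dimensional, and they define their operations by base change of a generator. Their operations therefore agree with ours up to a unit.

\section{Cospans and higher cells}
\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Form $W$ from $X=S^3\sqcup S^3$ by attaching a $1$-cell to the two unit elements, and let $\gamma\in\GrCob^+(W,X)$ be the cobordism $W=W\ot X$. The space $\map_X(W,W)$ of self-maps under $X$ is a space of paths in $W$, equivalent to $\Omega W$. It is connected, so it consists of equivalences. Let $\iota_0,\iota_1\in\pi_3W$ be the two inclusions, and let $\phi\colon S^4\to\map_X(W,W)$ correspond to the Whitehead product $[\iota_0,\iota_1]\in\pi_5W$.

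Consider the family $s\mapsto\gamma\circ\phi_s$ in $\GrCob^+(W,X)$. Its image under $D_0$ is the family of cospans $W\xrightarrow{\phi_s}W\ot X$. The equivalences $\phi_s$ identify this with the constant family, so it is nullhomotopic. The operation of the family is the operation of $\gamma$, followed by the map $H_0(M^W;\Q)\to H_4(M^W;\Q)$ induced by $(s,w)\mapsto w\circ\phi_s$.

Regard $M$ as the double of the complement of an open disc in $S^3\times S^3$. The two factors give spheres $i_0,i_1\colon S^3\to M$ that meet transversally in the single point $i_0(1)=i_1(1)$. They define a map $i\colon W\to M$, and folding the double gives $r\colon M\to W$ with $ri\simeq\Id$. Let $z\in H_6(M^X;\Q)$ be represented by the map
\[
S^3\times S^3\to M^{S^3}\times M^{S^3},\qquad(n_0,n_1)\mapsto\bigl(i_0(n_0\cdot-),\,i_1(n_1\cdot-)\bigr).
\]
Evaluating at the attaching points gives $i_0\times i_1$, which meets the diagonal transversally, and only at $(1,1)$. So the Chas--Sullivan operation $\gamma$ sends $z$ to $\pm[i]\in H_0(M^W;\Q)$. The family therefore sends $z$ to plus or minus the class of $s\mapsto i\circ\phi_s$. Composing with $r$ turns this class into the Hurewicz image of $\phi$ in $H_4(\map(W,W)_\Id;\Q)$.

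The rational Hurewicz map of a connected $H$-space is injective \cite[Appendix]{MM}. So it remains to show that $\phi$ is nonzero in $\pi_4(\map(W,W),\Id)\otimes\Q$. The fibration $\map(W,W)\to\map(X,W)$ is pulled back from the path fibration over $W\times W$. Its boundary map $\pi_5\map(X,W)\to\pi_4\Omega W=\pi_5W$ is thus, up to sign, the difference of the two evaluation maps $\pi_5(\map(S^3,W),\iota_k)\to\pi_5W$. An element $\alpha$ in the image of such an evaluation map satisfies $[\alpha,\iota_k]=0$.

The rational homotopy Lie algebra of $W$ is free on $\iota_0$ and $\iota_1$. Hence $\pi_5W\otimes\Q$ is spanned by $[\iota_0,\iota_1]$, and $[[\iota_0,\iota_1],\iota_k]\neq0$ for $k=0,1$. So the boundary map vanishes rationally, and $\phi$ has nonzero image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
The class of the $1$-cell $*\to S^1$ is the pullback of the edge class along $\Delta$. Over a point $x\in M$ it is a map $R\to(\Omega_xM\otimes R)[d]$. The target is $d$-connective and $d>0$, so this map is null. By \eqref{eq:comp}, its composite with any class on $M^{D^2}\to M^{S^1}$ is also null at $x$. Since $R\neq0$, that composite is not invertible. On the other hand $*\to D^2$ is an equivalence, so a normalised extension would have to assign it an invertible class.
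\end{proof}

\end{document}
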